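\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\udM}{\overline{\dim}_{\mathrm M}}
\newcommand{\ldM}{\underline{\dim}_{\mathrm M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bm}{\mathbf{m}}

\title[Computability of intersections of carpets]
{Computable and uncomputable dimensions of intersections of Bedford--McMullen carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alibabaei and Tsukamoto found a formula for the almost sure Hausdorff dimension of
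$(X_1+\bt)\cap X_2$ when $X_1,X_2$ are Bedford--McMullen carpets with the same bases,
and left its rigorous computation open.
We prove a dichotomy for all pairs of bases that are multiplicatively dependent in each coordinate.
If the eccentricities agree, the dimension is computable, with explicit error bounds.
In every other case, no algorithm can distinguish pairs for which almost every intersection is empty
from pairs for which every intersection has dimension close to $2$.
It is also undecidable whether the diagonal projection of a carpet has positive length.
Finally, the dimensions of the slices of carpets by the line $y=x+\frac12$ are exactly the numbers in $[0,1]$
that are lower limits of computable sequences of rationals.
\end{abstract}

\maketitle

\section{Background}

This paper determines how far the Kenyon--Peres theory of intersections can be carried, in an effective form,
among self-affine carpets with multiplicatively dependent bases.
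The present section recalls the known formulas and the questions they raise.
The results are stated in \S\ref{sec:main}.

Let $\T=\mathbb{R}/\mathbb{Z}$. For integers $a\ge b\ge2$ and a nonempty set
$D\subset\{0,\dots,a-1\}\times\{0,\dots,b-1\}$, the \textbf{Bedford--McMullen carpet} with
\textbf{bases} $(a,b)$ and digit set $D$ is
\[
X=\Big\{\Big(\sum_{n\ge1}x_na^{-n},\ \sum_{n\ge1}y_nb^{-n}\Big)\in\T^2 \;\Big|\; (x_n,y_n)\in D\text{ for all }n\Big\}.
\]
We simply call it a carpet. Its \textbf{eccentricity} is $w=\log_ab$.
An algorithm receives or returns a carpet as the finite data $(a,b,D)$.
The empty set has dimension $-\infty$.

\subsection{Random translates}

Hawkes \cite{Hawkes} computed the dimension of the intersection of the middle-third Cantor set with a random
translate of itself. Kenyon and Peres \cite{KP} treated all digit sets in a common base, and showed that the
answer is a Lyapunov exponent divided by the logarithm of the base.
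Their formula was recently extended to carpets \cite[Theorem 2.4]{AT}.

Let $X_1,X_2$ have the same bases $(a,b)$ and digit sets $D_1,D_2$.
For $\tau\in\mathcal T:=\{0,\dots,a-1\}\times\{0,\dots,b-1\}$ and $0\le v<b$, let $Q_{\tau,v}$ be the
matrix indexed by $\{0,1\}^2$ whose $((i,j),(k,l))$-entry counts the integers $u$ with
\[
(u,v)\in D_2,\qquad (u+ka,\,v+lb)\in D_1+\tau+(i,j).
\]

\begin{theorem}[Alibabaei--Tsukamoto 2026]\label{thm:AT}
Let $\tau_1,\tau_2,\dots$ be independent and uniform on $\mathcal T$, and let $\lambda$ be the almost sure limit
\begin{equation}\label{eq:lambda}
\lambda=\lim_{n\to\infty}\frac1n\log\sum_{v_1,\dots,v_n}\|Q_{\tau_n,v_n}\cdots Q_{\tau_1,v_1}\|^{w}.
\end{equation}
Then $\dH((X_1+\bt)\cap X_2)=\lambda/\log b$ for Lebesgue almost every $\bt\in\T^2$.
\end{theorem}

This leads to two questions. The first is posed in \cite[\S2.2]{AT}.
The second is what remains of the aim of that paper, which is a Kenyon--Peres formula for self-affine carpets.

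\begin{problem}\label{prob}
(1) Can $\lambda$ be computed with certified error bounds, for all digit sets?

(2) Is there a comparable formula when the two carpets have different bases?
\end{problem}

For ordinary Lyapunov exponents, certified methods exist under positivity hypotheses;
see \cite{Pollicott,PJ}. Here the matrices may be singular and reducible, and
\eqref{eq:lambda} involves exponentially many products.

\subsection{Rational translates and slices}

The intersection of a carpet with a rational translate of itself is a sofic set \cite{LZW},
so a finite graph describes it.
Slices of the Sierpi\'nski carpet with rational slope are likewise governed by finitely many matrices
\cite{LXZ,MS}. For carpets with $\log_ab$ irrational, upper bounds for all oblique slices were obtained
in \cite{Algom,AW}.
The remaining arithmetic case, of which the bases $(b^2,b)$ are the simplest example,
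might be expected to behave like the self-similar one. We will see that it does not.

Two earlier undecidability results are close to ours.
Dube \cite{Dube} proved that one cannot decide whether the attractor of a rational affine iterated function system
meets the diagonal. Jolivet and Kari \cite{JK} proved that one cannot decide whether a planar graph-directed
self-affine set has interior points.
Both use versions of the Post correspondence problem, and rely on maps with different linear parts
to encode words of different lengths. All the maps of a carpet have the same linear part.
Moreover, those results concern neither typical translations nor Hausdorff dimension.

\section{Main results}\label{sec:main}

\subsection{A dichotomy for random translates}

A carpet has \textbf{type} $[a,b]$ if it has bases $(a^m,b^m)$ for some $m\ge1$.
Two types $[a_1,b_1]$ and $[a_2,b_2]$ are \textbf{commensurable} if both
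$\log a_1/\log a_2$ and $\log b_1/\log b_2$ are rational.
The next theorem settles Problem \ref{prob} for all commensurable types.
Turing machines are always started on the empty input.

\begin{theorem}\label{thm:dichotomy}
Fix commensurable types $[a_1,b_1]$ and $[a_2,b_2]$, with eccentricities $w_1$ and $w_2$.
\begin{enumerate}
\item Suppose $w_1=w_2$. Given carpets $X_1,X_2$ of these types and a rational $\varepsilon>0$, an algorithm
decides whether $(X_1+\bt)\cap X_2$ is empty for almost every $\bt$.
If it is not, the algorithm returns the almost sure Hausdorff dimension with error at most $\varepsilon$.
\item Suppose $w_1\ne w_2$. Given a Turing machine $M$ and a rational $\varepsilon>0$, an algorithm constructs carpets
$X_1,X_2$ of these types such that
\begin{itemize}
\item if $M$ halts, then $(X_1+\bt)\cap X_2=\emptyset$ for almost every $\bt\in\T^2$;
\item if $M$ does not halt, then $\dH((X_1+\bt)\cap X_2)\ge2-\varepsilon$ for every $\bt\in\T^2$.
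\end{itemize}
\end{enumerate}
\end{theorem}

In case (2), therefore, no formula for the typical dimension can be evaluated by an algorithm,
even with a very large permitted error.
By (1), no formula like \eqref{eq:lambda}, with integer matrices obtained effectively from the digit sets, exists there.
The bases in Theorem \ref{thm:AT} mark the exact boundary.
The error bounds behind (1) are given in Theorem \ref{thm:bounds}.

The same phenomenon occurs for typical slices of a single carpet. Put $L_t=\{(x,x+t)\mid x\in\T\}$.

\begin{theorem}\label{thm:slices}
Fix integers $b,k\ge2$. Given a Turing machine $M$ and a rational $\varepsilon>0$, an algorithm constructs a carpet $X$
of type $[b^k,b]$ such that
\begin{itemize}
\item if $M$ halts, then $X\cap L_t=\emptyset$ for almost every $t\in\T$;
\item if $M$ does not halt, then $\dH(X\cap L_t)\ge1-\varepsilon$ for every $t\in\T$.
\end{itemize}
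\end{theorem}

\begin{corollary}
It is undecidable whether the image of a carpet under $(x,y)\mapsto y-x$ has positive Lebesgue measure.
If ZFC is consistent, there is an explicit carpet for which this image is all of $\T$,
although ZFC does not prove that it has positive measure.
\end{corollary}

\begin{proof}
The first claim follows from the undecidability of the halting problem.
For the second, apply Theorem \ref{thm:slices} to a machine searching for a contradiction in ZFC,
and use G\"odel's second incompleteness theorem.
\end{proof}

\subsection{The dimensions that occur at rational translations}

A real number is a \textbf{$\Sigma_2$-number} if it is the lower limit of a computable sequence of rationals \cite{ZW}.
This class contains all computable numbers. It also contains uncomputable ones, such as
$\sum_{i\in H}2^{-i}$ for the halting set $H$.
The following is an analogue, for carpets, of the Hochman--Meyerovitch characterization of the entropies of
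multidimensional shifts of finite type \cite{HM}.

\begin{theorem}\label{thm:values}
Let $s$ be a real number.
\begin{enumerate}
\item There is a carpet $X$ with $\dH(X\cap L_{1/2})=s$ if and only if $s$ is a $\Sigma_2$-number in $[0,1]$.
\item There are carpets $X_1,X_2$ and a rational $\bt$ with $\dH((X_1+\bt)\cap X_2)=s$ if and only if
$s$ is a $\Sigma_2$-number in $[0,2]$.
\end{enumerate}
One can always take $X$ and $X_2$ of type $[9,3]$, $X_1$ of type $[3,3]$, and $\bt=(0,\frac12)$.
\end{theorem}

The proof also gives rational slices whose Minkowski dimension does not exist (Proposition \ref{prop:values}).

The idea of the constructions is as follows. Take a carpet with bases $(B^2,B)$ and expand both coordinates in base $B$.
The digit set ties the $n$-th digit of $y$ to the digits $2n-1$ and $2n$ of $x$.
On the line $y=x+t$, this arranges the positions into a binary tree, much as in the multiplicative shifts of \cite{KPS}.
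The carries in the addition $x+t$ join each position to the next one.
The resulting graph is essentially that of the binary tiling of the hyperbolic plane,
and hyperbolic tilings can simulate computation \cite{Robinson,Kari}.

There are two obstacles. A carry transmits only one bit, and for random $t$ every finite pattern of digits occurs.
We meet the first by simulating counter machines with a one-bit signal.
To meet the second, we let the digits of $t$ propose a halting computation, and force each point of the
intersection to exhibit a mistake in it.
Searching an input for a mistake is a classical device in automata theory, and is also used in \cite{JK}.
If $M$ halts, then almost every $t$ contains a proposal with no mistake.
Otherwise a mistake can always be sought, at a small cost in dimension.

\begin{remark}
We do not treat incommensurable types, and the algorithm in Theorem \ref{thm:dichotomy} (1) is not claimed to be fast.
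We also leave open whether a single pair of carpets can have an almost sure dimension that is an uncomputable number.
\end{remark}

\subsection{Organization of the paper}

\S\ref{sec:prelim} introduces carries, trees and tiles.
The search for mistakes is described in \S\ref{sec:search}.
In \S\ref{sec:undec} it is encoded in digit sets, which proves Theorems \ref{thm:dichotomy} (2) and \ref{thm:slices}.
Theorem \ref{thm:values} is proved in \S\ref{sec:values}, using only \S\ref{sec:prelim}.
Theorem \ref{thm:dichotomy} (1) is proved in \S\ref{sec:compute}, which is independent of
\S\S\ref{sec:prelim}--\ref{sec:values}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digits and carries}

Let $B\ge3$. We write $y_n$ for the $n$-th digit of $y\in\T$ in base $B$.
A point whose digits all lie in $\{1,\dots,B-2\}$ has no other expansion.

\begin{lemma}\label{lem:carry}
Let $y,y'$ have digits in $\{1,\dots,B-2\}$, and fix any expansion of $t$.
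Then $y+t=y'$ in $\T$ if and only if there are $\gamma_0,\gamma_1,\ldots\in\{0,1\}$ with
\begin{equation}\label{eq:carry}
y_n+t_n+\gamma_n=y_n'+B\gamma_{n-1}\qquad(n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:carry} by $B^{-n}$ and summing gives $y+t=y'+\gamma_0$.
Conversely, if $y+t=y'$ in $\T$, then $\gamma_n=\sum_{m>n}(y_m+t_m-y_m')B^{n-m}$ is an integer in $(-1,2)$,
and \eqref{eq:carry} holds.
\end{proof}

We use two standard facts (see \cite[Chapters 1 and 3]{BP}).
For nonempty $P_n\subset\{1,\dots,B-2\}$, the set $C=\{y\mid y_n\in P_n\text{ for all }n\}$ satisfies
\begin{equation}\label{eq:moran}
\dH C=\ldM C=\liminf_{n\to\infty}\frac1n\sum_{m\le n}\log_B|P_m|,
\end{equation}
and $\udM C$ is the corresponding upper limit. For nonempty compact sets,
\begin{equation}\label{eq:product}
\dH E+\dH F\le\dH(E\times F)\le\udM E+\dH F.
\end{equation}

\subsection{A tree on the positive integers}\label{sec:tree}

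Fix a rational $\kappa=p/q>1$ in lowest terms. We call positive integers \textbf{nodes}.
The \textbf{children} of $n$ are the integers in $(\kappa(n-1),\kappa n]$.
Every node has one parent and between $1$ and $p$ children.
The last child of $n$ is immediately followed by the first child of $n+1$.

All children of $n$ are at least $n$. Finitely many nodes, forming an initial segment, are their own first child.
We call them \textbf{loops}.
If $n$ is not a loop, its descendants after $j$ generations form an interval $\Delta_j(n)$, called \textbf{level} $j$
below $n$. These intervals are pairwise disjoint, and $\Delta_0(n)=\{n\}$.
If $q^h$ divides $n$ and $j<h$, then the last node of $\Delta_j(n)$ is $\kappa^jn$.
It is a multiple of $q$, so it has $\lceil\kappa\rceil\ge2$ children.

\subsection{Counter programs and tiles}\label{sec:tiles}

A \textbf{program} has finitely many counters, initially zero, and finitely many states.
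Each state is either halting or carries one of the instructions
\[
\mathsf{skip},\quad\mathsf{print}_\chi,\quad\mathsf{inc}_i,\quad\mathsf{dec}_i,\quad\mathsf{zero}_i,\quad\mathsf{branch}.
\]
The instruction $\mathsf{branch}$ has two distinct successor states, numbered $0$ and $1$, and a run may choose either.
The others have one successor state.
The instruction $\mathsf{print}_\chi$ prints the symbol $\chi$, and $\mathsf{inc}_i$, $\mathsf{dec}_i$ change counter $i$ by $+1$, $-1$.
A run is blocked at $\mathsf{dec}_i$ if counter $i$ is zero, and at $\mathsf{zero}_i$ if it is not.
A \textbf{configuration} consists of a state and the values of the counters.

The conditional instruction of a Minsky machine is a $\mathsf{branch}$ followed by $\mathsf{zero}_i$ or $\mathsf{dec}_i$.
The universality of these machines \cite[Chapters 11 and 14]{Minsky} therefore gives two facts.
From a Turing machine $M$ one can compute a program that can reach a halting state if and only if $M$ halts.
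Also, every computable infinite sequence over a finite alphabet is printed by a program that has no halting state and
exactly one infinite run.
By inserting $\mathsf{skip}$ instructions, we assume that no state is its own successor,
and that the initial state is neither halting nor a successor.

A \textbf{label} consists of a state, at most one \textbf{token} (the name of a counter), and optional
\textbf{left} and \textbf{right flags}. A label with the right flag has no token.
A row of labels \textbf{encodes} a configuration if
\begin{itemize}
\item all its labels have the state of that configuration;
\item the left flag occurs exactly on the first label, and the right flag exactly on the last;
\item the number of tokens $i$ is the value of counter $i$, for every $i$.
\end{itemize}
Let $\ell_0$ be the label with the initial state and both flags. On its own it encodes the initial configuration.

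A \textbf{tile} is a tuple $\sigma=(\ell;\ell_1\cdots\ell_r;c,c')$, made of a top label, a bottom word of labels,
a right bit $c$ and a left bit $c'$.
If the state of $\ell$ is halting, the only tile with top label $\ell$ has $r=0$ and $c=c'=0$. It is called \textbf{terminal}.
Otherwise a tile is obtained by choosing $1\le r\le p$ and two signals $e,e'\in\{0,1\}$.
We think of $e$ as entering from the right and of $e'$ as leaving to the left.
The choice must obey the rule for the instruction of $\ell$:
\begin{itemize}
\item For $\mathsf{skip}$, $\mathsf{print}_\chi$, $\mathsf{inc}_i$ and $\mathsf{zero}_i$, we require $e=e'=0$.
For $\mathsf{zero}_i$, the label $\ell$ must not have token $i$.
For $\mathsf{inc}_i$, if $\ell$ has the right flag, then $r\ge2$ and a token $i$ is created.
\item For $\mathsf{branch}$, we require $e=e'$, and successor number $e$ is used.
\item For $\mathsf{dec}_i$, we require $e=1$ if $\ell$ has the right flag, and $e'=0$ if it has the left flag.
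If $e=1$ and $\ell$ has token $i$, then that token is removed and $e'=0$. In all other cases $e'=e$.
\end{itemize}
All the $\ell_j$ have the successor state.
The label $\ell_1$ receives the token of $\ell$, after any creation or removal, and its left flag, if present.
The label $\ell_r$ receives the right flag, if present. The bottom word has no other tokens or flags.
Finally $c=e$ and $c'=e'$, except that the right flag sets $c=0$ and the left flag sets $c'=0$.

Let $\Sigma$ be the finite set of tiles. A tile with top label $\ell_0$ is \textbf{initial}.
A row of tiles is \textbf{matched} if the right bit of each tile equals the left bit of the next.

\begin{lemma}\label{lem:row}
Let a row of labels encode a non-halting configuration.
\begin{enumerate}
\item In a matched row of tiles with these top labels, the bottom words together encode a successor configuration.
The two outermost bits are $0$.
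\item Prescribe a successor configuration, and lengths in $\{1,\dots,p\}$ for the bottom words, the last length being at least $2$.
Then exactly one such matched row realizes these data.
\end{enumerate}
\end{lemma}

\begin{proof}
Flags affect only the two outermost bits. So a row is matched exactly when the signals agree across each inner edge.
For $\mathsf{branch}$ this says that all signals are equal, and their common value selects the successor.
For $\mathsf{dec}_i$, the signal $1$ enters at the right end and must be absorbed before it leaves at the left.
This is possible exactly when a token $i$ is present, and then just the rightmost such token is removed.
For the other instructions all signals vanish, and both claims follow directly from the rules.
\end{proof}

\section{Searching for a mistake in a computation}\label{sec:search}

Fix $\kappa$ and the program associated with a Turing machine $M$.
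A \textbf{reading} is a sequence $(\sigma_m)_{m\ge1}$ in $\Sigma\cup\{\bot\}$, where $\bot$ stands for an illegible entry.

Suppose $n$ is not a loop and $\sigma_n$ is initial. We prescribe the label $\ell_0$ for $n$.
If the bottom word of $\sigma_m$ has one letter for each child of $m$, it prescribes labels for those children.
The level $\Delta_j(n)$ is \textbf{correct} if
\begin{itemize}
\item[(C1)] every $\sigma_m$ on it is a tile whose top label is the prescribed one;
\item[(C2)] each such tile is terminal or has one bottom letter for each child of $m$;
\item[(C3)] these tiles form a matched row.
\end{itemize}
A \textbf{certificate} of height $h$ at $n$ is an assignment of tiles to $\Delta_0(n),\dots,\Delta_h(n)$
for which all these levels are correct and the tiles on the last one are terminal.

By Lemma \ref{lem:row}, if the levels $0,\dots,j$ are correct, then level $j$ encodes a configuration reachable in $j$ steps.
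So if $M$ does not halt, these levels contain no terminal tile.
If the program can halt in $h$ steps, then Lemma \ref{lem:row} (2) and \S\ref{sec:tree} give a certificate of height $h$
at every sufficiently large multiple of $q^h$.

We now define a local procedure that looks for a failure of (C1)--(C3). Its \textbf{marks} are
\[
\mathcal M=\{\ast\}\cup\{S_\ell\mid\ell\text{ a label}\}\cup\{L_0,L_1,R_0,R_1\}.
\]
The mark $\ast$ is idle. The mark $S_\ell$ searches, expecting to see the top label $\ell$.
The marks $L_e$ and $R_e$ travel down the two sides of a boundary to exhibit a failure of (C3).

A \textbf{move} is a tuple $(\mu,\bm,\gamma,\gamma')$, where $\mu$ is a mark, $\bm$ is a word of between $1$ and $p$ marks,
and $\gamma,\gamma'\in\{0,1\}$. The last two entries will be the incoming and outgoing carries.
To test whether the move is \textbf{legal} for $\sigma=(\ell;\ell_1\cdots\ell_r;c,c')$,
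first replace $\mu$ by $S_{\ell_0}$ if $\sigma$ is initial. Then one of the following must hold.
Letters of $\bm$ that are not mentioned must be $\ast$, and carries that are not mentioned are arbitrary.
\begin{itemize}
\item[(M1)] $\mu=\ast$.
\item[(M2)] $\mu=S_{\ell^*}$, where $\ell^*\ne\ell$ or $0<r\ne|\bm|$.
\item[(M3)] $\mu=S_\ell$ and $r=|\bm|$. Either one letter of $\bm$, say the $j$-th, is $S_{\ell_j}$,
or two consecutive letters are $L_eR_e$ for some $e$.
\item[(M4)] $\mu=L_e$, $r>0$, and the last letter of $\bm$ is $L_e$.
\item[(M5)] $\mu=L_e$, $c=e$ and $\gamma=1$.
\item[(M6)] $\mu=R_e$, the first letter of $\bm$ is $R_e$, and $\gamma'=0$ if $c'=e$.
\end{itemize}
Given marks $(\mu_m)$ on the nodes, we write $\bm_m$ for the word formed by the marks of the children of $m$.

\begin{lemma}\label{lem:sound}
Suppose $(\sigma_m)$ is a certificate of height $h$ at $n$.
There are no marks $(\mu_m)$ and bits $(\gamma_m)$ such that $(\mu_m,\bm_m,\gamma_m,\gamma_{m-1})$ is legal for $\sigma_m$
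at every node $m$ of the certificate.
\end{lemma}

\begin{proof}
Suppose there are. The only initial tile of the certificate is $\sigma_n$, and a search starts there.
By (C1) and (C2), the search can never use (M2). It has no legal move at a terminal tile.
Hence at some node it splits, placing $L_e,R_e$ on two consecutive nodes of a level.

While $L_e$ uses (M4), the two marks pass to consecutive nodes of the next level.
This cannot continue beyond level $h$. So there are $m,m+1$ on one level, marked $L_e,R_e$, with (M5) used at $m$.
Then $\sigma_m$ has right bit $e$, and $\gamma_m=1$.
By (C3), $\sigma_{m+1}$ has left bit $e$, so (M6) gives $\gamma_m=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose $M$ does not halt. For every reading there are marks $(\mu_m)$ and sets $F,Z\subset\{m\mid\sigma_m\ne\bot\}$
with the following properties.
\begin{enumerate}
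\item If $m\in F$, then $\sigma_{m+1}\ne\bot$ and $m+1\notin Z$.
\item If $\sigma_m\ne\bot$, then $(\mu_m,\bm_m,\gamma,\gamma')$ is legal for $\sigma_m$, provided that
$\gamma=1$ when $m\in F$ and $\gamma'=0$ when $m\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $n$ with $\sigma_n$ initial, we place marks on some of its descendants.

If $n$ is a loop and the bottom word of $\sigma_n$ has the wrong length, we place nothing, and (M2) applies.
If $n$ is a loop and the length is right, we use (M3) with $j=1$.
This puts a mark on $n$ itself, where it is ignored.

Now suppose $n$ is not a loop. If all levels below $n$ are correct, send the search down first children forever, using (M3).
Otherwise let $h$ be the first incorrect level.
The tiles on earlier levels are not terminal, and none of them except $\sigma_n$ is initial. There are two cases.

\emph{Case 1: (C1) or (C2) fails at some $m\in\Delta_h(n)$.}
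Send the search down to $m$ by (M3), and stop.
If $\sigma_m=\bot$, nothing is required at $m$.
If $m\ne n$ and $\sigma_m$ is initial, the mark is ignored. In the remaining cases (M2) applies.

\emph{Case 2: only (C3) fails.}
Choose $m,m+1\in\Delta_h(n)$ such that the right bit $e$ of $\sigma_m$ differs from the left bit of $\sigma_{m+1}$.
By (C1), neither tile is initial.
Send the search to the last common ancestor of $m$ and $m+1$, and split it there into $L_eR_e$.
The mark $L_e$ follows last children to $m$ and stops by (M5). Put $m$ in $F$.
The mark $R_e$ follows first children, passes through $m+1$, and continues until it reaches $\bot$ or an initial tile,
or forever if it never does.

In all cases, the marks placed for $n$ lie on paths from $n$ whose intermediate nodes carry non-initial tiles.
A node can therefore be marked only for the first node with an initial tile in the sequence consisting of its parent,
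its grandparent, and so on. Thus different searches do not conflict.
Mark all remaining nodes $\ast$.
Let $Z$ consist of the nodes that carry a non-initial tile and are marked $R_e$, where $e$ is the left bit of that tile.
The only restrictions on carries come from (M5) and (M6), so (2) holds.
Property (1) follows from the choice of $m$ in Case 2.
\end{proof}

\section{Proofs of Theorems \ref{thm:slices} and \ref{thm:dichotomy} (2)}\label{sec:undec}

\subsection{Realizing local rules by digit sets}

The next lemma makes a few special digits of the translation enforce arbitrary rules,
while the other digits enforce nothing.
An equation involving a partial map always includes the assertion that the map is defined.

Let $\Lambda,\Lambda',\Sigma$ be finite nonempty sets, and let $\mathcal R_\sigma\subset\Lambda\times\Lambda'\times\{0,1\}^2$
for $\sigma\in\Sigma$. For large $B$, fix integers $t_\sigma\in[B/3,2B/3]$ at mutual distance at least $3$.
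Let $0\le s\le B$. We call a quadruple $(s,\mu,\mu',\gamma')$ \textbf{forbidden} if $s=t_\sigma+\gamma$ for some
$\sigma\in\Sigma$ and $\gamma\in\{0,1\}$ with $(\mu,\mu',\gamma,\gamma')\notin\mathcal R_\sigma$.

\begin{lemma}\label{lem:channel}
One can compute $\eta>0$ and $B_*\ge40$ such that for every $B\ge B_*$ there are partial maps
$\alpha\colon\{1,\dots,B-2\}\to\Lambda$ and $\beta\colon\{1,\dots,B-2\}\to\Lambda'$ for which the sets
\[
P(s,\mu,\mu',\gamma')=\{y\mid\alpha(y)=\mu,\ \beta(y+s-B\gamma')=\mu'\}
\]
have the following properties.
\begin{enumerate}
\item The set is empty if the quadruple is forbidden.
\item It has at least $\eta B$ elements if the quadruple is not forbidden and $|s-B\gamma'|\le3B/4$.
\end{enumerate}
Such maps can be found by a finite search. Both are surjective, by (2) with $s=\gamma'=0$.
\end{lemma}

\begin{proof}
Choose each $\alpha(y)$ uniformly in $\Lambda\cup\{\text{undefined}\}$ and each $\beta_0(y')$ uniformly in $\Lambda'$,
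all independently. Leave $\beta(y')$ undefined if
\begin{equation}\label{eq:erase}
y'=\tilde y+\tilde s-B\tilde\gamma'\quad\text{for some forbidden }(\tilde s,\alpha(\tilde y),\beta_0(y'),\tilde\gamma').
\end{equation}
Otherwise put $\beta(y')=\beta_0(y')$. Then (1) holds.

Fix a quadruple as in (2). At least $B/5$ integers $y$ have both $y$ and $y'=y+s-B\gamma'$ in $\{1,\dots,B-2\}$.
Let $W$ be the set of the $f=4|\Sigma|$ integers $t_\sigma+\gamma-B\tilde\gamma'$.
For such a $y$, let $E_y$ be the event that $\alpha(y)=\mu$, that $\beta_0(y')=\mu'$,
and that $\alpha$ is undefined on $(y'-W)\setminus\{y\}$. Its probability is at least
\[
\pi=(|\Lambda|+1)^{-f-1}|\Lambda'|^{-1}.
\]
On $E_y$, condition \eqref{eq:erase} would force $\tilde y=y$, and hence $\tilde s-B\tilde\gamma'=s-B\gamma'$.
Since $0<\tilde s<B$, this gives $\tilde s=s$ and $\tilde\gamma'=\gamma'$, so our quadruple would be forbidden.
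Thus $E_y$ implies $y\in P(s,\mu,\mu',\gamma')$.

The event $E_y$ depends only on $\beta_0(y')$ and on the values of $\alpha$ on $y+W'$, where $W'$ is a fixed set of at most $f+1$ integers.
We can therefore select at least $B/(5(f+1)^2)$ of these events that involve disjoint sets of variables.
Take $\eta=\pi/(10(f+1)^2)$. By the Chernoff bound, (2) fails for our quadruple with probability at most $e^{-\eta B/4}$.
There are $2(B+1)|\Lambda||\Lambda'|$ quadruples, so a union bound finishes the proof.
\end{proof}

Apply the lemma with $\Lambda=\mathcal M$, with $\Lambda'$ the set of words of between $1$ and $p$ marks,
with $\Sigma$ the set of tiles, and with $\mathcal R_\sigma$ the set of moves legal for $\sigma$.
We keep the resulting $\eta,B,t_\sigma,\alpha,\beta$.
Suppose $\alpha$ is defined on every digit of $y$, and $\beta$ on every digit of $y'$.
We say that $(y,y')$ is \textbf{consistent at $m$} if $\beta(y_m')$ is the word formed by the marks $\alpha(y_{m'})$,
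where $m'$ runs in order over the children of $m$.

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item Suppose $t_m=t_{\sigma_m}$ at every node of a certificate $(\sigma_m)$.
Then no pair $(y,y+t)$ is consistent at all nodes of the certificate.
\item Suppose $M$ does not halt. For every $t\in\T$ there are marks $(\mu_m)$ and a compact set $C$ with
$\dH C\ge1+\log_B\eta$ such that
\[
\alpha(y_m)=\mu_m,\qquad\beta((y+t)_m)=\bm_m\qquad(y\in C,\ m\ge1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose $(y,y')$ is such a pair. Take the carries from Lemma \ref{lem:carry} and put $\mu_m=\alpha(y_m)$.
At each node of the certificate,
$y_m\in P(t_{\sigma_m}+\gamma_m,\mu_m,\bm_m,\gamma_{m-1})$.
By Lemma \ref{lem:channel} (1), the move $(\mu_m,\bm_m,\gamma_m,\gamma_{m-1})$ is legal for $\sigma_m$.
This contradicts Lemma \ref{lem:sound}.

(2) Fix an expansion of $t$. Define a reading by $\sigma_m=\sigma$ if $|t_m-t_\sigma|\le1$,
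and $\sigma_m=\bot$ if there is no such $\sigma$. Take $(\mu_m)$, $F$ and $Z$ from Lemma \ref{lem:complete}.
For $m\ge0$, choose $\gamma_m\in\{0,1\}$ as follows.
\begin{itemize}
\item If $m\in F$, choose it so that $t_m+\gamma_m\ne t_{\sigma_m}$.
\item If $m+1\in Z$, put $\gamma_m=0$.
\item Otherwise, put $\gamma_m=1$ exactly when $t_{m+1}\ge B/2$.
\end{itemize}
By Lemma \ref{lem:complete} (1), the first two cases are disjoint.
In both of them $\sigma_{m+1}\neq\bot$, so $t_{m+1}$ is within $1$ of $[B/3,2B/3]$.
It follows that $|t_m+\gamma_m-B\gamma_{m-1}|\le3B/4$ for every $m\ge1$.

The quadruple $(t_m+\gamma_m,\mu_m,\bm_m,\gamma_{m-1})$ is never forbidden.
Indeed, if $t_m+\gamma_m=t_\sigma+\gamma$ with $\gamma\in\{0,1\}$, then $\sigma_m=\sigma$.
Moreover $\gamma=1$ when $m\in F$, and $\gamma_{m-1}=0$ when $m\in Z$. So Lemma \ref{lem:complete} (2) applies.

The set $P_m=P(t_m+\gamma_m,\mu_m,\bm_m,\gamma_{m-1})$ therefore has at least $\eta B$ elements.
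By Lemma \ref{lem:carry} and \eqref{eq:moran}, the set $C=\{y\mid y_m\in P_m\text{ for all }m\}$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slices}}

Take $\kappa=k$. Let $B\geq B_*$ be a power of $b$ with $\log_B\eta\ge-\varepsilon$.
Write $[u_1\cdots u_k]_B=\sum_iu_iB^{k-i}$, and let $X$ be the carpet with bases $(B^k,B)$ and digit set
\begin{equation}\label{eq:D}
D=\{([u_1\cdots u_k]_B,v)\mid\alpha(u_1)\cdots\alpha(u_k)=\beta(v)\}.
\end{equation}
Then $(y,y')\in X$ if and only if $(y,y')$ is consistent at every node.
If $M$ does not halt, Proposition \ref{prop:key} (2) gives $\dH(X\cap L_t)\ge1-\varepsilon$ for every $t$.

Suppose $M$ halts. There are then infinitely many certificates of one fixed height $h$ on pairwise disjoint sets of nodes.
Each has at most $\sum_{j\le h}p^j$ nodes.
For uniformly distributed $t$, the events that $t_m=t_{\sigma_m}$ throughout a given one of these certificates are independent,
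and their probabilities are bounded away from zero.
Almost surely one of them occurs, and then $X\cap L_t=\emptyset$ by Proposition \ref{prop:key} (1). \qed

\subsection{Proof of Theorem \ref{thm:dichotomy} (2)}

After exchanging the carpets if necessary, $\kappa:=w_1/w_2=p/q>1$. This number is rational by commensurability.
Choose $m_1,m_2\geq1$ with $b_1^{m_1}=b_2^{m_2}=:B_0$.
Then $(a_1^{m_1})^p=(a_2^{m_2})^q$, so $a_1^{m_1}=A_0^q$ and $a_2^{m_2}=A_0^p$ for an integer $A_0\ge2$.
Put $A=A_0^N$ and $B=B_0^N$, with $N$ large.
We construct $X_1$ with bases $(A^q,B)$ and $X_2$ with bases $(A^p,B)$.

The vertical coordinate uses $\alpha,\beta$ as above. The horizontal coordinate will pass marks between parents and children.
For this, apply Lemma \ref{lem:channel} in base $A$, with $\Lambda=\Lambda'=\mathcal M\cup\{\circ\}$, where $\circ$ is a new symbol,
and with the single rule $\{(\mu,\mu',\gamma,\gamma')\mid\mu=\mu'\}$.
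This gives a constant $\bar\eta$, one special digit $\bar t$, and partial maps $\bar\alpha,\bar\beta$.
Choose $N$ so that both applications of the lemma are valid and $\log_A\bar\eta+\log_B\eta\ge-\varepsilon$. Define
\begin{align*}
D_1&=\{([u_1\cdots u_q]_A,v)\mid\bar\alpha(u_1)\cdots\bar\alpha(u_q)=\circ\cdots\circ\,\alpha(v)\},\\
D_2&=\{([u_1\cdots u_p]_A,v)\mid\text{deleting every $\circ$ from }\bar\beta(u_1)\cdots\bar\beta(u_p)\text{ leaves }\beta(v)\}.
\end{align*}
Write $\bt=(s,t)$. We expand horizontal coordinates in base $A$ and vertical ones in base $B$.
Let $I_m$ be the set of integers in $(p(m-1),pm]$.
The multiples of $q$ in $I_m$ are exactly the numbers $qm'$ with $m'$ a child of $m$.

Suppose $M$ does not halt. Take $(\mu_m)$ and $C$ from Proposition \ref{prop:key} (2).
Put $\nu_j=\mu_{j/q}$ if $q$ divides $j$, and $\nu_j=\circ$ otherwise.
Choose horizontal carries by setting $\gamma_{j-1}=1$ exactly when $s_j\ge A/2$.
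The quadruples $(s_j+\gamma_j,\nu_j,\nu_j,\gamma_{j-1})$ are not forbidden, and they satisfy the inequality in Lemma \ref{lem:channel} (2).
As before, we obtain a compact set $\bar C$ with $\dH\bar C\ge1+\log_A\bar\eta$ such that
\[
\bar\alpha(x_j)=\bar\beta((x+s)_j)=\nu_j\qquad(x\in\bar C,\ j\ge1).
\]
Then $\bar C\times C\subset X_1$ and $(\bar C\times C)+\bt\subset X_2$.
By \eqref{eq:product}, the intersection has dimension at least $2-\varepsilon$.

Suppose $M$ halts. Let $(x,y)\in X_1$ and $(x',y')=(x,y)+\bt\in X_2$.
If $s_j=\bar t$ for all $j\in I_m$, then Lemmas \ref{lem:carry} and \ref{lem:channel} (1) give
$\bar\beta(x_j')=\bar\alpha(x_j)$ for these $j$.
By the definitions of $D_1$ and $D_2$, the pair $(y,y')$ is then consistent at $m$.
Hence, by Proposition \ref{prop:key} (1), the intersection is empty whenever some certificate satisfies
\[
t_m=t_{\sigma_m}\quad\text{and}\quad s_j=\bar t\ \ (j\in I_m)\qquad\text{at each of its nodes }m.
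\]
Take infinitely many disjoint certificates of one fixed height.
The corresponding events prescribe disjoint sets of digits of $\bt$, of bounded size.
Almost surely one of them occurs. \qed

\section{Proof of Theorem \ref{thm:values}}\label{sec:values}

\subsection{Necessity}

The line $L_{1/2}$ is a rational translate of the carpet with bases $(2,2)$ and digits $(0,0),(1,1)$.
So it suffices to consider a nonempty set $K=(X_1+\bt)\cap X_2$ with $\bt$ rational.
It is the intersection of a computable decreasing sequence of finite unions $K_n$ of closed rational rectangles.
By compactness, a finite family of open rational squares covers $K$ if and only if it covers some $K_n$.
We can therefore enumerate all such covers.

Enumerate without repetition the pairs $(r,k)$, with $k\ge1$ and $r\in k^{-1}\mathbb Z\cap(0,3]$,
for which one of these covers has side lengths $\delta_j<1$ satisfying $\sum_j\delta_j^r<1/k$.
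Every rational $r\in(\dH K,3]$ occurs in infinitely many pairs.
If $0<r_0<\dH K$, the sums $\sum_j\delta_j^{r_0}$ are bounded away from zero, so only finitely many pairs have $r\le r_0$.
The first coordinates thus form a computable sequence with lower limit $\dH K$.

\subsection{Sufficiency}

\begin{proposition}\label{prop:values}
Let $0<\vartheta<1$ be rational, and let $(s_i)$ be a computable sequence of rationals in $[0,\vartheta]$.
There is a carpet $X$ of type $[9,3]$ with
\[
\dH(X\cap L_{1/2})=\ldM(X\cap L_{1/2})=\liminf_is_i,\qquad\udM(X\cap L_{1/2})=\limsup_is_i.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a tile set with a unique tiling.}
Compute binary words $u_i$ of length $i$ such that $\rho_i=0.u_i$, read in base $2$, satisfies $|\rho_i-s_i/\vartheta|\le2^{-i}$.
Take a program whose unique infinite run prints $u_1\#u_2\#\cdots$.
Let $\kappa=2$, and keep only the tiles with $r=2$.

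Add to each label a bit $f$ and a symbol $d\in\{<,=,>\}$. In $\ell_0$, the bit is $0$ and the symbol is ``$=$''.
Both bottom labels copy $(f,d)$ from the top label, with two exceptions.
\begin{itemize}
\item If $d$ is ``$=$'', the two bottom labels receive the symbols $(=,>)$ under $\mathsf{print}_0$,
and the symbols $(<,=)$ under $\mathsf{print}_1$.
\item Under $\mathsf{print}_\#$, both receive the symbol ``$=$''.
They receive the bit $1$ if $d$ is ``$<$'', and the bit $0$ otherwise.
\end{itemize}
Finally add a new label $\ell_*$, with $f=0$, and the one tile $(\ell_*;\ell_*\ell_0;0,0)$.

A \textbf{tiling} is a matched sequence $(\sigma_n)_{n\ge1}$ in which the bottom word of $\sigma_n$ lists the top labels of
$\sigma_{2n-1}$ and $\sigma_{2n}$.
The node $1$ is its own first child, and no state is its own successor. So $\sigma_1$ must be the new tile,
and node $2$ has label $\ell_0$.
By Lemma \ref{lem:row}, the levels $\Delta_j(2)=(2^j,2^{j+1}]$ then follow an infinite run.
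Conversely, the infinite run determines a tiling, since the outermost bits of every level are $0$.
Thus there is exactly one tiling.

\emph{Step 2: counting.}
Let $\Phi(n)$ be the number of nodes $m\le n$ whose top label has $f=1$.
Put $j_0=0$, and let $j_i$ be the level immediately after the $i$-th execution of $\mathsf{print}_\#$.
Then $j_i-j_{i-1}\ge i$.

Every node on level $j_{i-1}$ has the symbol ``$=$''.
Printing $u_i$ gives the symbol ``$<$'' to exactly the proportion $\rho_i$ of its descendants.
So for $j_i\le j<j_{i+1}$, exactly that proportion of its descendants on level $j$ have $f=1$.
For $i\ge2$ and $2^{j_i}<n\le2^{j_{i+1}}$, it follows that
\[
\Phi(n)=\rho_{i-1}2^{j_i}+\rho_i(n-2^{j_i})+O\big(2^{j_{i-1}}+n2^{-j_{i-1}}\big).
\]
The error is $o(n)$. Hence $\Phi(n)/n$ is, up to $o(1)$, a convex combination of $\rho_{i-1}$ and $\rho_i$.
At $n=2^{j_{i+1}}$ it equals $\rho_i+o(1)$.
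Therefore $\vartheta\Phi(n)/n$ has the same lower and upper limits as $(s_i)$.

\emph{Step 3: the digit set.}
Let $B$ be a large power of $3$ with $B^\vartheta$ an integer. Every base-$B$ digit of $1/2$ equals $(B-1)/2$.
For the tiles $\sigma=(\ell;\ell_1\ell_2;c,c')$, choose pairwise disjoint sets $P_\sigma$ of multiples of $3$.
We take $P_\sigma\subset[1,B/2-3]$ if $c'=0$, and $P_\sigma\subset[B/2+3,B-2]$ if $c'=1$.
Its size is $B^\vartheta$ if $\ell$ has $f=1$, and $1$ otherwise. There is room for this because $\vartheta<1$. Put
\[
P'_\sigma=P_\sigma+\tfrac{B-1}2+c-Bc'\subset[1,B-2].
\]
Suppose $y\in P_{\tilde\sigma}$, $y'\in P'_\sigma$ and $y+\frac{B-1}2+\gamma=y'+B\gamma'$, with $\gamma,\gamma'\in\{0,1\}$.
Reducing modulo $3$ gives $\gamma=c$. Reducing modulo $B$ then gives $y\in P_\sigma$.
Hence $\tilde\sigma=\sigma$ and $\gamma'=c'$. In particular, the sets $P'_\sigma$ are pairwise disjoint.

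Define $\alpha=\ell$ on $P_\sigma$ and $\beta=\ell_1\ell_2$ on $P'_\sigma$. Let $X$ be given by \eqref{eq:D} with $k=2$.
By Lemma \ref{lem:carry} and the last paragraph, $(y,y+\frac12)\in X$ exactly when $y_n\in P_{\sigma_n}$ for all $n$,
where $(\sigma_n)$ is a tiling. Since the tiling is unique,
\[
X\cap L_{1/2}=\{(y,y+\tfrac12)\mid y\in C\},\qquad C=\{y\mid y_n\in P_{\sigma_n}\text{ for all }n\}.
\]
We have $\sum_{m\le n}\log_B|P_{\sigma_m}|=\vartheta\Phi(n)$. Step 2 and \eqref{eq:moran} complete the proof.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:values}]
The values $1$ in (1) and $2$ in (2) are realized by full digit sets.
For a $\Sigma_2$-number $s\in[0,1)$, choose a rational $\vartheta\in(s,1)$ and truncate a defining sequence to $[0,\vartheta]$.
Proposition \ref{prop:values} then proves (1).

For a $\Sigma_2$-number $s\in[0,2)$, write $s=\vartheta'+s'$ with $\vartheta'$ rational and $\vartheta',s'\in[0,1)$.
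Carry out the preceding construction for $s'$, taking $B$ large and $B^{\vartheta'}$ an integer.
Choose pairwise disjoint sets $H_\ell\subset\{1,\dots,B-2\}$ of size $B^{\vartheta'}$, one for each label,
and put $\bar\alpha=\ell$ on $H_\ell$.
Let $X_1$ and $X_2$ have bases $(B,B)$ and $(B^2,B)$, and digit sets
\[
\{(u,v)\mid\bar\alpha(u)=\alpha(v)\},\qquad
\{(Bu_1+u_2,v)\mid\bar\alpha(u_1)\bar\alpha(u_2)=\beta(v)\}.
\]
Suppose $(x,y)\in X_1$ and $(x,y+\frac12)\in X_2$. Then $(y,y+\frac12)\in X$, so $y\in C$.
It follows that
\[
\big(X_1+(0,\tfrac12)\big)\cap X_2=\bar C\times(C+\tfrac12),
\]
where $\bar C$ consists of those $x$ for which $\bar\alpha(x_n)$ is the top label of $\sigma_n$ for every $n$.
By \eqref{eq:moran}, $\dH\bar C=\udM\bar C=\vartheta'$. So \eqref{eq:product} gives the dimension $\vartheta'+s'=s$.
\end{proof}

\section{Proof of Theorem \ref{thm:dichotomy} (1)}\label{sec:compute}

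Here we bound $\lambda$ from both sides.
The argument applies to any finite family of nonnegative integer matrices $Q_{\tau,v}$, indexed by a set $I$ of size $d$,
and to any $0<w\le1$. For carpets, $d=4$.
We find a word $z$ such that paths can be rerouted, at occurrences of $zz$, through states that evolve by permutations.
This is similar in spirit to the transition classes of Allahbakhshi and Quas \cite{AQ}.

\subsection{A group of Boolean matrices}

For a nonempty word $u=\tau_1\cdots\tau_n$ over $\mathcal T$, put
\[
Z_u(i,j)=\sum_{v_1,\dots,v_n}\big((Q_{\tau_n,v_n}\cdots Q_{\tau_1,v_1})(j,i)\big)^w,\qquad|Z_u|=\sum_{i,j}Z_u(i,j).
\]
Then $\lambda=\lim_n\frac1n\log|Z_{\tau_1\cdots\tau_n}|$ almost surely. Since $x\mapsto x^w$ is subadditive,
\begin{equation}\label{eq:Z}
\max_jZ_u(i,j)Z_{u'}(j,k)\le Z_{uu'}(i,k)\le\sum_jZ_u(i,j)Z_{u'}(j,k).
\end{equation}
Every nonzero entry of $Z_u$ lies in $[1,K^{|u|}]$, where $K=\max_\tau|Z_\tau|$.

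Let $[u]$ be the Boolean matrix recording the support of $Z_u$.
Then $[uu']=[u][u']$, and these matrices form a finite semigroup $\mathcal S$.
If $0\in\mathcal S$, then $\lambda=-\infty$, because every word almost surely occurs. We assume from now on that $0\notin\mathcal S$.

The minimal ideal of a finite semigroup contains an idempotent $e$, and $G=e\mathcal Se$ is a group with identity $e$
\cite[Chapters 2 and 3]{CP}. A finite search finds such an $e$ and a word $z$ with $[z]=e$.
Let $e_i=\{j\mid e(i,j)=1\}$.
Among the indices $i$ with $e(i,i)=1$, keep one for each distinct set $e_i$, and call the resulting set $J$.
For $E\subset I$ and $g\in G$, write $Eg=\{j\mid g(i,j)=1\text{ for some }i\in E\}$.

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item If $e(i,k)=1$, there is $j\in J$ with $e(i,j)=e(j,k)=1$.
\item There is a right action of $G$ on $J$ such that $e_{i\cdot g}=e_ig$. It satisfies $g(i,i\cdot g)=1$.
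\item Suppose $j_0,\dots,j_m\in J$ and $g_1,\dots,g_m\in G$ satisfy $g_r(j_{r-1},j_r)=1$ for all $r$.
Then $j_r=j_{r-1}\cdot g_r$ for all but at most $d-1$ values of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $e=e^d$, the graph of $e$ has a path of length $d$ from $i$ to $k$. Some vertex $j'$ on it repeats.
By idempotence, $e(i,j')=e(j',j')=e(j',k)=1$.
The representative $j\in J$ with $e_j=e_{j'}$ satisfies $e(j,j')=e(j',j)=1$, and has the required property.

(2) As $eg=ge=g$, the set $e_ig$ is the support of row $i$ of $g$, and $g(i,j)=1$ implies $e_j\subset e_ig$.
Let $i\in J$. From $geg^{-1}=e$ and (1), we obtain $j\in J$ with $g(i,j)=g^{-1}(j,i)=1$.
Thus $e_j\subset e_ig$ and $e_i\subset e_jg^{-1}$. Applying $g$ to the second inclusion gives $e_ig\subset e_j$.
So $e_j=e_ig$. This determines $j=i\cdot g$ uniquely, and defines an action.

(3) We have $e_{j_r}\subset e_{j_{r-1}}g_r$, with strict inclusion unless $j_r=j_{r-1}\cdot g_r$.
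By (2), $G$ permutes the sets $e_j$, $j\in J$, and preserves inclusions.
Hence the nonempty sets $e_{j_r}(g_1\cdots g_r)^{-1}\subset I$ decrease with $r$, strictly at each exceptional index.
\end{proof}

\subsection{Two-sided bounds}

Fix $n\ge1$ and form a random word $u$ as follows. Start with $n$ independent uniform letters.
Then draw independent uniform words of length $2|z|$ until $zz$ is drawn, and append all of them except the last.
Put $U=zuz$, so that $[U]\in G$.

The Markov chain $i\mapsto i\cdot[U]$ on $J$ is doubly stochastic.
Hence all its communicating classes $O$ are closed, and the stationary law on each is uniform. Define
\[
a_O=\frac1{|O|}\sum_{i\in O}\mathbb E\log Z_U(i,i\cdot[U])\ge0,\qquad
\lambda_n=\frac{\max_Oa_O}{\mathbb E|U|}.
\]

\begin{theorem}\label{thm:bounds}
If $0\notin\mathcal S$, then for every $n\ge1$,
\[
\lambda_n\le\lambda\le\lambda_n+\frac{2\log d+2|z|\log K}{n}.
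\]
\end{theorem}

\begin{proof}
Let $U_r=zu_rz$, $r\ge1$, be independent copies of $U$.
The infinite word $U_1U_2\cdots$ has the law of $\tau_1\tau_2\cdots$ conditioned to begin with $z$.
That event has positive probability, so almost surely
\begin{equation}\label{eq:renew}
\tfrac1m\log|Z_{U_1\cdots U_m}|\longrightarrow\lambda\,\mathbb E|U|.
\end{equation}
For $i\in J$, consider the \textbf{track} $i_r=i\cdot[U_1\cdots U_r]$, with $i_0=i$, and put
$S_m(i)=\sum_{r\le m}\log Z_{U_r}(i_{r-1},i_r)$.
The ergodic theorem for the Markov chain $(i_{r-1},U_r)$ gives $S_m(i)/m\to a_{O(i)}$ almost surely,
where $O(i)$ is the class of $i$.
The first inequality in \eqref{eq:Z} and \eqref{eq:renew} now give $\lambda\ge\lambda_n$.

For the upper bound, the second inequality in \eqref{eq:Z} bounds $|Z_{U_1\cdots U_m}|$ by a sum of $d^{2m+2}$ terms
\[
Z_z(l_0,k_1)\,Z_{u_1}(k_1,l_1)\,Z_{zz}(l_1,k_2)\cdots Z_{u_m}(k_m,l_m)\,Z_z(l_m,k_{m+1}).
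\]
In a nonzero term, $e(l_r,k_{r+1})=1$ for $0\le r\le m$.
Lemma \ref{lem:group} (1) gives $j_r\in J$ with $e(l_r,j_r)=e(j_r,k_{r+1})=1$.
The nonzero entries of $Z_z$ are at least $1$, so \eqref{eq:Z} yields
\[
0<Z_{u_r}(k_r,l_r)\le Z_{U_r}(j_{r-1},j_r).
\]
The term is therefore at most $K^{2m|z|}\prod_{r\le m}Z_{U_r}(j_{r-1},j_r)$.

At each time, the tracks occupy all of $J$.
By Lemma \ref{lem:group} (3), the sequence $(j_r)$ consists of at most $d$ pieces of tracks, joined by at most $d-1$ exceptional steps.
Consequently
\begin{align*}
\sum_{r\le m}\log Z_{U_r}(j_{r-1},j_r)\le{}&m\max_Oa_O+2d\max_{i\in J,\,r\le m}|S_r(i)-ra_{O(i)}|\\
&+d\log K\max_{r\le m}|U_r|.
\end{align*}
The last two terms do not depend on $(j_r)$. They are almost surely $o(m)$, by the convergence above and because $\mathbb E|U|<\infty$.
With \eqref{eq:renew}, this gives
\[
\lambda\,\mathbb E|U|\le\max_Oa_O+2\log d+2|z|\log K.
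\]
It remains to divide by $\mathbb E|U|\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy} (1)]
A carpet with bases $(a,b)$ is also a carpet with bases $(a^m,b^m)$, whose digit set can be computed.
The two types are commensurable and $w_1=w_2$, so we can rewrite $X_1$ and $X_2$ with common bases.
Theorem \ref{thm:AT} then applies.

We first compute $\mathcal S$. If $0\in\mathcal S$, almost every intersection is empty.
Otherwise $\lambda\ge0$, and almost every intersection is nonempty.
In that case we choose $n$ so that the error in Theorem \ref{thm:bounds} is less than $(\varepsilon/2)\log b$.
The possible values of $[U]$, and hence the classes $O$, are found by a finite computation in $\mathcal S$.
The number of blocks appended to $u$ has an explicit geometric distribution, and
$0\le\log Z_U(i,i\cdot[U])\le|U|\log K$.
So $\mathbb E|U|$ and every $a_O$ are sums of series with computable terms and explicit exponentially small tails.
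We can thus compute $\lambda_n/\log b$ to within $\varepsilon/2$, which gives the dimension to within $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Algom} A. Algom, Slicing theorems and rigidity phenomena for self-affine carpets,
\emph{Proc. Lond. Math. Soc.} 121 (2020), 312--353.

\bibitem{AW} A. Algom and M. Wu, Improved versions of some Furstenberg type slicing theorems for self-affine carpets,
\emph{Int. Math. Res. Not.} (2023), 2304--2343.

\bibitem{AT} N. Alibabaei and M. Tsukamoto, Weighted topological entropy and intersecting random translates of
Bedford--McMullen carpets, arXiv:2606.06012.

\bibitem{AQ} M. Allahbakhshi and A. Quas, Class degree and relative maximal entropy,
\emph{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{CP} A. H. Clifford and G. B. Preston, \emph{The Algebraic Theory of Semigroups, Vol. I}, Amer. Math. Soc., 1961.

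\bibitem{Dube} S. Dube, Undecidable problems in fractal geometry, \emph{Complex Systems} 7 (1993).

\bibitem{Hawkes} J. Hawkes, Some algebraic properties of small sets, \emph{Quart. J. Math. Oxford} 26 (1975).

\bibitem{HM} M. Hochman and T. Meyerovitch, A characterization of the entropies of multidimensional shifts of finite type,
\emph{Ann. of Math.} 171 (2010).

\bibitem{JK} T. Jolivet and J. Kari, Undecidable properties of self-affine sets and multi-tape automata,
\emph{MFCS 2014}, Lecture Notes in Comput. Sci. 8634, 352--364.

\bibitem{Kari} J. Kari, The tiling problem revisited, \emph{Machines, Computations, and Universality}, Springer, 2007.

\bibitem{KP} R. Kenyon and Y. Peres, Intersecting random translates of invariant Cantor sets,
\emph{Invent. Math.} 104 (1991).

\bibitem{KPS} R. Kenyon, Y. Peres and B. Solomyak, Hausdorff dimension for fractals invariant under multiplicative integers,
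\emph{Ergodic Theory Dynam. Systems} 32 (2012).

\bibitem{LXZ} Q.-H. Liu, L.-F. Xi and Y.-F. Zhao, Dimensions of intersections of the Sierpinski carpet with lines of rational slopes,
\emph{Proc. Edinb. Math. Soc.} 50 (2007).

\bibitem{LZW} J. Lu, Y. Zou and L. Wang, Intersections of translation of a class of self-affine sets,
\emph{J. Appl. Math.} (2013).

\bibitem{MS} A. Manning and K. Simon, Dimension of slices through the Sierpinski carpet,
\emph{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{Minsky} M. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Pollicott} M. Pollicott, Maximal Lyapunov exponents for random matrix products, \emph{Invent. Math.} 181 (2010).

\bibitem{PJ} V. Yu. Protasov and R. M. Jungers, Convex optimization methods for computing the Lyapunov exponent of matrices,
arXiv:1201.3218.

\bibitem{Robinson} R. M. Robinson, Undecidable tiling problems in the hyperbolic plane, \emph{Invent. Math.} 44 (1978).

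\bibitem{ZW} X. Zheng and K. Weihrauch, The arithmetical hierarchy of real numbers, \emph{Math. Log. Quart.} 47 (2001).

\end{thebibliography}

\end{document}
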